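\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\floatname{algorithm}{Mechanism}

\newcommand{\MMS}{\textsc{MMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Neg}{\mathrm{Neg}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\acc}{acc}
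\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\best}{top}
\DeclareMathOperator{\Menu}{Menu}

\title{\bfseries A Truthful Mechanism with a Constant Maximin Share\\ Guarantee for Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods, without money, among strategic agents who have monotone submodular valuations. Truthfulness is known to be compatible with a constant fraction of the maximin share ($\MMS$) for matroid-rank valuations and, using randomization, for additive valuations. We prove that the two are compatible for all submodular valuations. Specifically, we construct a randomized mechanism that is exactly truthful and that, in \emph{every} allocation it can output, gives each agent a constant fraction of her maximin share.

The mechanism uses only the agents' rankings of bundles. It is truthful in the sense of stochastic dominance, which is stronger than truthfulness in expectation; this makes the guarantee new even for additive valuations. The result is existential: our constant is $2^{-26}$, goods may remain unallocated, and the mechanism is not computationally efficient.

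Our main tool is an implementation theorem. It gives conditions under which prescribed distributions over bundles, one for each agent, can be realized exactly by a random allocation.
\end{abstract}

\section{Introduction}
A basic goal in discrete fair division is to give every agent a bundle that she regards as a fair share of the goods. The standard benchmark is the \emph{maximin share} ($\MMS$) \cite{Bud11}: the value an agent can secure by splitting the $m$ goods into $n$ bundles, one per agent, and taking the worst. Exact $\MMS$ allocations may fail to exist \cite{KPW18}, but constant-factor approximations exist well beyond additive valuations. In particular, they exist for submodular valuations \cite{BK20,GHSSY18}, the usual model of diminishing returns, where a factor of $10/27$ is achievable \cite{BF23}.

These results assume that the valuations are known. When they are private, one wants a mechanism under which no agent gains by misreporting. For matroid-rank valuations, Babaioff et al.~\cite{BEF21} give a deterministic truthful mechanism that guarantees half of the maximin share. Barman and Verma \cite{BV21} prove that this mechanism is group strategy-proof, and that the full share is incompatible with truthfulness, Pareto efficiency, and index-obliviousness. Without binary marginals, deterministic mechanisms fare much worse. For two additive agents, a deterministic truthful mechanism that allocates all the goods can guarantee only a $1/\lfloor m/2\rfloor$ fraction of the maximin share \cite{ABCM17}.

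This has led to the study of randomized mechanisms that are \emph{truthful in expectation} and yet fair \emph{ex post}, i.e., in every realized allocation \cite{BEF22}. For additive valuations, Bu and Tao \cite{BT25} obtain a $1/n$ fraction of the maximin share in this way. Babaioff, Feige, and Manaker Morag \cite{BFM26} improve the fraction to $\Omega(1/\log n)$, and Ma, Tao, and Wang \cite{MTW26} improve it to $1/6$.

All three results depend on additivity. An additive agent's expected value is determined by the probability with which she gets each good. One can therefore fix these $m$ probabilities truthfully and then correlate the goods in whatever way fairness requires. A submodular agent's expected value depends on the whole distribution of her bundle, so this freedom disappears. We are not aware of any earlier truthful mechanism for submodular valuations whose ex-post $\MMS$ guarantee is independent of $m$. The current work asks whether truthfulness costs more than a constant factor in this class, and shows that it does not.

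\paragraph{Our Results.}
A randomized mechanism is \emph{SD-truthful} if the value an agent gets by reporting truthfully stochastically dominates the value she gets by any misreport. Such a mechanism is truthful in expectation, and it remains truthful under any attitude towards risk.

\begin{theorem}\label{thm:main}
For any number of agents and goods, there is an SD-truthful mechanism, defined on all profiles of monotone valuations, with the following property. In every (partial) allocation that it outputs with positive probability, each agent who reports a submodular valuation receives at least a $2^{-26}$ fraction of her maximin share. The mechanism depends only on the agents' rankings of bundles.
\end{theorem}

A constant-factor loss is necessary. Even for additive valuations, and even if goods may be discarded, truthfulness in expectation rules out any factor above $2/3$ for two agents and above $9/10$ for more agents \cite{BFr26}. Rankings of single goods would not suffice, since they allow only a factor of $O(1/\log n)$ \cite{ABM16}. We have not optimized our constant. Unlike the additive mechanism of \cite{MTW26}, ours may leave goods unallocated, does not run in polynomial time, and is not designed to be envy-free ex ante.

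Our starting point is an idea of \cite{BFM26}. Let the agents pick one good each, in the order $n,n-1,\ldots,1$. If agent $k$'s pick is not valuable enough, then a $1/k$ fraction of the leftover goods suffices for her. Accordingly, we let agent $k$ choose a lottery from a menu consisting of her pick and random samples of density about $1/k$. The menu does not depend on her report, and this gives truthfulness. There are two obstacles to serving all the chosen lotteries at once.

First, with positive probability one agent's sample contains everything that another agent values. Conditioning on the event that nobody is hurt would make an agent's menu depend on her own report. Instead, we delete from each menu a small family of samples that is determined by the \emph{other} reports (Lemma~\ref{lem:protect}). We then prove by duality that the resulting lotteries can be implemented with no error at all, provided that their total density is small (Theorem~\ref{thm:impl}).

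Second, the densities $1/k$ add up to $\log n$. However, an agent who takes a sample does not need her pick. If many agents take samples, then the last agents can be offered the released picks in place of dense samples. We show that enough releases can be certified without consulting the agents who benefit from them (Lemma~\ref{lem:phases}).

Submodularity is used only to compare a random sample with the maximin share. For arbitrary monotone valuations, the same mechanism guarantees a thinned quantile share (Proposition~\ref{prop:quantile}).

\paragraph{Additional Related Work.}
Deterministic truthful mechanisms for any number of agents are characterized in \cite{BM24}, under non-bossiness and neutrality. The approach of first fixing truthful marginals and then implementing them fairly is used, at the level of single goods, in \cite{BT25,BFM26,MTW26}. Our fairness analysis counts an agent's valuable goods in the manner of the \emph{deficiency} of \cite{BFM26}. One of our rounding steps uses integrality of flows, as in \cite{BCKM13,MTW26}. Comparing a bundle with a random bundle is the idea behind quantile shares \cite{BFHN24}, and Jain et al.~\cite{JMR26} prove that thinned quantile shares are feasible for all monotone valuations when incentives are ignored.

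\section{Notation and Preliminaries}\label{sec:prelim}
The set of goods is $[m]$ and the set of agents is $[n]$. Agent $k$ has a valuation $v_k:2^{[m]}\to\mathbb{R}_+$ that is monotone and satisfies $v_k(\emptyset)=0$. We write $S+g$ and $S-g$ for $S\cup\{g\}$ and $S\setminus\{g\}$, and $v_{-k}$ for the valuations of the agents other than $k$. A valuation $v$ is \emph{submodular} iff $v(S+g)-v(S)\ge v(T+g)-v(T)$ whenever $S\subseteq T$ and $g\notin T$. By adding goods of zero marginal value, which are discarded at the end, we may assume that $m\ge n+1$.

Write $S\succ_k T$ iff either $v_k(S)>v_k(T)$, or the values are equal and $\sum_{g\in S}2^g>\sum_{g\in T}2^g$. This is a strict total order in which every set beats its proper subsets. The words ``best'' and ``better'' refer to this order, for the reported valuation. All our constructions depend only on these orders, and arbitrary choices are made by fixed rules.

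\paragraph{Fairness.}
A (partial) \emph{allocation} is a tuple $(A_1,\ldots,A_n)$ of pairwise disjoint subsets of $[m]$. As in \cite{BEF21,BV21}, goods may remain unallocated. The maximin share of agent $k$ is $\mu_k\coloneqq\max\min_{j} v_k(X_j)$, where the maximum is over all partitions $(X_1,\ldots,X_n)$ of $[m]$.

\paragraph{Truthful Mechanisms.}
A mechanism maps each reported profile to a distribution over allocations. The distribution of $A_k$ is agent $k$'s \emph{lottery}.

\begin{definition}[SD-Truthfulness]
A mechanism is SD-truthful iff, for every agent $k$, profile $(v_k,v_{-k})$, misreport $v'_k$, and number $x$, we have $\Pr[v_k(A_k)\ge x]\ge\Pr[v_k(A'_k)\ge x]$. Here $A_k$ and $A'_k$ are her bundles under the reports $(v_k,v_{-k})$ and $(v'_k,v_{-k})$.
\end{definition}
Integrating over $x$ gives $\E\, v_k(A_k)\ge\E\, v_k(A'_k)$, which is truthfulness in expectation.

\paragraph{Levels.}
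A \emph{level} is a power of two $\ell\in\{1,2,4,\ldots\}$ with $\ell\le n$. Throughout,
\[
K\coloneqq2^{20},\qquad \rho_\ell\coloneqq\frac1{K\ell},\qquad \sigma_\ell\coloneqq128\rho_\ell .
\]
A pair $(k,\ell)$, of an agent and a level, is \emph{admissible} iff $k<2\ell^2$.

\subsection{Probabilistic Preliminaries}
Let $\nu_p$ be the distribution of a set that contains each good independently with probability $p$, called its \emph{density}. A family $\cF\subseteq2^{[m]}$ is \emph{increasing} iff it is closed under taking supersets. In that case $\nu_p(\cF)$ is nondecreasing in $p$.

A \emph{random split} of a set $U$, with densities $p_1,p_2,\ldots$ of sum at most one, places each good of $U$ independently in part $R_i$ with probability $p_i$, and in no part otherwise. The parts are thus disjoint. The next two lemmas are standard; see Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:prob}
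Let $\cF$ be an increasing family, and let $R_1,\ldots,R_N$ be some of the parts of a random split.
\begin{enumerate}[label=(\alph*),nosep]
\item If each $R_i$ lies in $\cF$ with probability at least $q$, then for $t>0$ the probability that at most $(q-t)N$ of them do is at most $\exp(-2t^2N)$.
\item For every positive integer $L$ we have $\nu_{2^{-L}}(\cF)\le\nu_{1/2}(\cF)^L$. Also, $\nu_{Lp}(\cF)\ge1-(1-\nu_p(\cF))^L$ if $Lp\le1$.
\item If the $R_i$ have a common density $p\le1/2$ and $u:2^{[m]}\to[0,4]$, then $\Var\big(\frac1N\sum_iu(R_i)\big)\le4\big(\frac1N+2p\big)\E\, u(R_1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:submod}
Let $v$ be a submodular valuation. Suppose that every good in a set $G$ has value at most $\beta$, and that $G$ contains $q$ disjoint sets of value at least $\gamma$. For $p>0$ and $R\sim\nu_p$, the variable $X=v(R\cap G)$ satisfies $\E X\ge\gamma\,\frac{qp}{1+qp}$ and $\Var X\le\beta\,\E X$.
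\end{lemma}

\section{Truthfulness via Menus}\label{sec:menus}
This section describes the choices that we offer to the agents.

\begin{definition}[Menu]
A menu is a finite list of options. Each option is a set of goods with a nonnegative capacity, and the capacities add up to at least one. An agent's \emph{greedy lottery} goes through the options from best to worst, and gives each as much probability as its capacity allows, until the total is one.
\end{definition}

\begin{lemma}\label{lem:menu}
Suppose that each agent's lottery is a mixture of her greedy lotteries from some menus, and that neither the menus nor the mixing weights depend on her report. Then the mechanism is SD-truthful.
\end{lemma}
\begin{proof}
Fix a menu, and let $c$ be the total capacity of its options of true value at least $x$. Under any report, these options get probability at most $\min\{1,c\}$. Under the true report they get exactly this probability.
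\end{proof}

Our menus are built from a picking sequence. The agents take turns in the order $n,n-1,\ldots,1$. Let $W_k$ be the set of goods left at agent $k$'s turn. She picks her best good $g_k\in W_k$. For $i<k$, let $W_i^k$ be the set of goods left at agent $i$'s turn if agent $k$ is skipped. Writing $\best_i(W)$ for the set of agent $i$'s two best goods in $W$, define
\[
G_k\coloneqq W_k\setminus\bigcup_{i<k}\best_i(W_i^k).
\]
Agent $k$'s samples will be drawn from $G_k$. This set avoids the other agents' picks, whatever she reports.

\begin{lemma}\label{lem:pick}
The sets $G_k$ have the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $W_k$ and $G_k$ do not depend on $v_k$. Also, $|W_k\setminus G_k|<2k$, and $g_i\notin G_k$ for all $i\ne k$.
\item For each $r\in[n]$ there is a set $Z$ of at most $2r$ goods such that $W_k\setminus G_k\subseteq Z$ for all $k\le r$.
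\item If $s\le k$ and agents $1,\ldots,s-1$ change their reports, then $g_k$ is unchanged and $G_k$ loses fewer than $2s$ goods.
\item For $j\ne k$ there is a list $\cL_{j,k}$ of at most $2j$ sets, depending only on $v_{-k}$, such that for every $v_k$ we have $G_j=G\setminus Y$ for some $G\in\cL_{j,k}$ and some $Y$ with $|Y|\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If an agent picks from a set $W$ and, separately, from $W-x$, then the second remainder is again the first remainder minus one good. Hence, for $i<k$, the set $W_i$ is $W_i^k$ minus one good. It follows that $g_i\in\best_i(W_i^k)$, so $g_i\notin G_k$. The rest of (a) is immediate.

For (b), take $Z=\bigcup_{i\le r}\best_i(W_i)$, and let $g\in\best_i(W_i^k)$ with $i<k\le r$. If $g\in W_i$, then $g\in\best_i(W_i)$. Otherwise, $g\in W_k\setminus W_i=\{g_{i+1},\ldots,g_k\}$. In both cases $g\in Z$.

For (c), note that $W_k$, $g_k$, and the sets $\best_i(W_i^k)$ with $i\ge s$ do not change.

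For (d), let $u=\min\{j,k\}$, and let $B$ be the set of goods left after turn $u$ when both $j$ and $k$ are skipped. This set does not depend on $v_k$. When only $j$ is skipped, the corresponding set is $B-x$ for some $x\in B$. Let agents $u-1,\ldots,1$ pick starting from $B-x$, and let $U(x)$ be the union of their two best available goods. Define $U_0$ in the same way, starting from $B$. If $x\notin U_0$, then both runs make the same picks and $U(x)=U_0$. Thus $U(x)$ takes at most $|U_0|+1\le2j$ values as $x$ ranges over $B$. If $k>j$, then $G_j=(B\setminus U(x))\setminus\{x\}$. If $k<j$, then $G_j=(C\setminus U(x))\setminus\best_k(B)$, where $C=W_j\setminus\bigcup_{k<i<j}\best_i(W_i^j)$ does not depend on $v_k$.
\end{proof}

For an agent $k$, a level $\ell$, and a \emph{forbidden family} $\cB\subseteq2^{[m]}$, let $\Menu(k,\ell,\cB)$ consist of
\begin{itemize}[nosep]
\item a \emph{single option} $\{g\}$ of capacity $1$, for each $g\in W_k$, and
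\item a \emph{sample option} $R\cap G_k$ of capacity $2\nu_{\rho_\ell}(R)$, for each $R\subseteq[m]$ with $R\notin\cB$.
\end{itemize}
Several options may be the same set. Among these, the greedy lottery uses the single option first, and then fills the sample options in proportion to their capacities. Consequently, it uses only the single option $\{g_k\}$ and samples that are strictly better than $\{g_k\}$. The factor $2$ lets the agent avoid roughly the worse half of the samples.

\section{Exact Implementation of Lotteries}\label{sec:impl}
This section gives conditions under which lotteries of the above kind can be served simultaneously. The valuations here are arbitrary monotone functions.

For an agent $j$, a level $\ell$, and a set $G$, define the family of \emph{top samples}
\[
\cT(j,\ell,G)\coloneqq\Big\{R\subseteq[m]\ :\ \Pr_{R'\sim\nu_{\rho_\ell}}\big[R'\cap G\succ_jR\cap G\big]<\tfrac18\Big\},
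\]
and write $\cT_{j,\ell}\coloneqq\cT(j,\ell,G_j)$. These families have $\nu_{\rho_\ell}$-measure at least $1/8$. Indeed, if some $R$ lies outside the family, take one for which $R\cap G$ is best. The samples that beat it have measure at least $1/8$, and all of them lie in the family.

For an increasing family $\cF$, we measure how accessible $\cF$ remains after a set $S$ is taken away by
\[
\acc_\ell(\cF,S)\coloneqq\Pr_{R\sim\nu_{\sigma_\ell}}[R\setminus S\in\cF].
\]
The \emph{blocking sets} $\Bl_\ell(\cF)\coloneqq\{S:\acc_\ell(\cF,S)<1/2\}$ form an increasing family. We first show that they are rare.

\begin{lemma}\label{lem:block}
If $\cF$ is increasing and $\nu_{\rho_\ell}(\cF)\ge1/16$, then $\nu_p(\Bl_\ell(\cF))\le(p\rho_\ell)^5$ for all $p\in\{\frac12,\frac14,\frac18,\ldots\}$.
\end{lemma}
\begin{proof}
Split $[m]$ randomly into a part $S$ of density $1/2$ and $N=1/\sigma_\ell=2^{13}\ell$ small parts of density $64\rho_\ell$. By Lemma~\ref{lem:prob}(b), each small part lies in $\cF$ with probability at least $1-(15/16)^{64}>0.9$. By Lemma~\ref{lem:prob}(a), the event that at most $3N/4$ of them do has probability at most $\exp(-N/25)$.

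Given $S$, each small part lies in $\cF$ with probability $\acc_\ell(\cF,S)$. If $S$ is blocking, then by Markov's inequality the above event has conditional probability at least $1/3$. Therefore $\nu_{1/2}(\Bl_\ell(\cF))\le3\exp(-327\ell)\le\rho_\ell^{10}$. For $p=2^{-L}$, Lemma~\ref{lem:prob}(b) now gives the bound $\rho_\ell^{10L}\le(p\rho_\ell)^5$.
\end{proof}

Rarity alone does not give an exact implementation. We need the probability of blocking $\cF$ to be small \emph{relative to} the measure of the top samples outside $\cF$, however small that measure is. The next lemma achieves this for all $\cF$ at once, by forbidding a single family. The family is chosen like a maximally deficient set in Hall's theorem.

\begin{lemma}\label{lem:protect}
For every agent $k$ and level $\ell'$, there is an increasing family $\cP_{k,\ell'}$ that depends only on $v_{-k}$, satisfies $\nu_{\sigma_{\ell'}}(\cP_{k,\ell'})\le1/100$, and has the following property for every $v_k$. If $(j,\ell)$ is admissible, $j\ne k$, and $\cF,\cB$ are increasing families with $\nu_{\rho_\ell}(\cF)\ge1/16$ and $\nu_{\sigma_\ell}(\cB)\le1/10$, then
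\[
\nu_{\rho_{\ell'}}\big(\{S\notin\cP_{k,\ell'}:\acc_\ell(\cF,S)<\tfrac13\}\big)\ \le\ 32(\rho_\ell\rho_{\ell'})^5\;\nu_{\rho_\ell}\big(\cT_{j,\ell}\setminus(\cF\cup\cB)\big).
\]
\end{lemma}
\begin{proof}
Fix an admissible pair $(j,\ell)$ with $j\neq k$ and a set $G\in\cL_{j,k}$. Put $\varepsilon=32(\rho_\ell\rho_{\ell'})^5$ and, for increasing $\cF$, define
\[
\tau(\cF)=\nu_{\rho_\ell}\big(\cT(j,\ell,G)\setminus\cF\big),\qquad b(\cF)=\nu_{\rho_{\ell'}}\big(\Bl_\ell(\cF)\big).
\]
By Lemma~\ref{lem:block}, we have $b(\cF)\le\varepsilon/32$ whenever $\nu_{\rho_\ell}(\cF)\ge1/16$, and in particular whenever $\tau(\cF)\le1/16$. Among the increasing families with $\tau\le1/16$, let $\cF^*$ maximize $b-\varepsilon\tau$. The family $2^{[m]}$ has $b=\tau=0$, so $\tau(\cF^*)\le b(\cF^*)/\varepsilon\le1/32$.

We claim that every increasing $\cF$ with $\nu_{\rho_\ell}(\cF)\ge1/16$ satisfies
\begin{equation}\label{eq:relative}
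\nu_{\rho_{\ell'}}\big(\Bl_\ell(\cF)\setminus\Bl_\ell(\cF^*)\big)\le\varepsilon\,\tau(\cF).
\end{equation}
If $\tau(\cF)>1/32$, this follows from $b(\cF)\le\varepsilon/32$. Otherwise $\tau(\cF\cap\cF^*)\le\tau(\cF)+\tau(\cF^*)\le1/16$. The family $\Bl_\ell(\cF\cap\cF^*)$ contains both $\Bl_\ell(\cF)$ and $\Bl_\ell(\cF^*)$. Hence, by the choice of $\cF^*$, the left side of \eqref{eq:relative} is at most
\[
b(\cF\cap\cF^*)-b(\cF^*)\le\varepsilon\big(\tau(\cF\cap\cF^*)-\tau(\cF^*)\big)\le\varepsilon\,\tau(\cF).
\]

Let $\cP_{k,\ell'}$ be the union of the families $\Bl_\ell(\cF^*)$ over all the triples $(j,\ell,G)$. It is increasing and depends only on $v_{-k}$. There are at most $2\ell^2\cdot4\ell^2$ triples for each $\ell$, so Lemma~\ref{lem:block} gives $\nu_{\sigma_{\ell'}}(\cP_{k,\ell'})\le\sum_\ell8\ell^4\rho_\ell^5\le16K^{-5}$.

Finally, consider $v_k,j,\ell,\cF,\cB$ as in the statement. By Lemma~\ref{lem:pick}(d), $G_j=G\setminus Y$ with $G\in\cL_{j,k}$ and $|Y|\le2$. Let $\cF'=\cF\cup\cB\cup\{R:R\cap Y\ne\emptyset\}$. If $\acc_\ell(\cF,S)<1/3$, then $\acc_\ell(\cF',S)<\frac13+\frac1{10}+2\sigma_\ell<\frac12$, so $S\in\Bl_\ell(\cF')$. Moreover, any $R\in\cT(j,\ell,G)$ that avoids $Y$ lies in $\cT_{j,\ell}$, because $R\cap G_j=R\cap G$ and $R'\cap G_j\subseteq R'\cap G$ for every $R'$. Hence $\tau(\cF')\le\nu_{\rho_\ell}(\cT_{j,\ell}\setminus(\cF\cup\cB))$. Applying \eqref{eq:relative} to $\cF'$ proves the lemma.
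\end{proof}

We now define the lotteries that we can implement.

\begin{definition}[Request]\label{def:request}
A request of agent $k$ specifies a level $\ell$ with $(k,\ell)$ admissible, a set $H\subseteq[m]$, and a function $h:2^{[m]}\to[0,4]$ that vanishes on $\cP_{k,\ell}$. Its lottery selects each $R\subseteq[m]$ with probability $h(R)\nu_{\rho_\ell}(R)$ and returns $R\cap H$. Writing $q=\sum_Rh(R)\nu_{\rho_\ell}(R)$, the request must be of one of two kinds.
\begin{itemize}[nosep]
\item A \emph{light} request $(\ell,H,h,z)$ has $q\le1/2$. With the remaining probability $1-q$ it returns $\{z\}$, where $z$ is a good called the \emph{fallback}.
\item A \emph{heavy} request $(\ell,H,h)$ has $q=1$. Moreover, $h\ge1/8$ on $\cT_{k,\ell}\setminus\cB$, for some increasing family $\cB$ with $\nu_{\sigma_\ell}(\cB)\le1/10$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:impl}
Suppose that each agent $k$ has one request, with data $\ell_k,H_k,h_k$ (and $z_k$, if it is light), and that the following conditions hold.
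\begin{enumerate}[label=$(I_\arabic*)$,nosep]
\item The fallbacks are distinct, and $z_j\notin H_k$ for every fallback $z_j$ and every $k\ne j$.
\item There are numbers $\lambda_\ell$ such that $\sum_\ell\lambda_\ell/\ell\le250$ and $\sum_{k:\,\ell_k=\ell}h_k(R)\le\lambda_\ell$ for all $\ell$ and $R$.
\end{enumerate}
Then there is a distribution over allocations in which each agent's lottery is exactly that of her request.
\end{theorem}
\begin{proof}
Encode an allocation by the vector $(\one[A_k=S])_{k,S}$. We must show that the vector of requested probabilities lies in the convex hull of these vectors. By the separating hyperplane theorem, it suffices to prove that, for all functions $\varphi_k:2^{[m]}\to\mathbb{R}$,
\begin{equation}\label{eq:dual}
\OPT\coloneqq\max_{(A_1,\ldots,A_n)}\sum_k\varphi_k(A_k)\ \ge\ \sum_k\E\,\varphi_k(S_k),
\end{equation}
where $S_k$ is drawn from agent $k$'s request. We may assume that each $\varphi_k$ is monotone. Indeed, replacing $\varphi_k(S)$ by $\max_{S'\subseteq S}\varphi_k(S')$ does not decrease the right side, and it preserves $\OPT$ because allocations may be partial.

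\medskip\noindent\textbf{Normalization.}
Write $y_k(R)=h_k(R)\nu_{\rho_{\ell_k}}(R)$, viewed as a measure, and $f_k(R)=\varphi_k(R\cap H_k)$. Call an agent light or heavy according to her request. Adding a constant to $\varphi_k$ does not affect \eqref{eq:dual}. For a light agent, we arrange that $\varphi_k(\{z_k\})=0$. For a heavy agent, we arrange that $0$ is a median of $f_k$, i.e., $y_k(f_k>0)\le1/2\le y_k(f_k\ge0)$. In both cases $y_k(f_k>0)\le1/2$.

For a heavy agent $j$ and $t\ge0$, the family $\cF_j^t=\{R:f_j(R)\ge-t\}$ is increasing. Since $h_j\le4$, it has $\nu_{\rho_{\ell_j}}$-measure at least $1/8$. Define
\[
\loss_j(S)\coloneqq\min\big\{t\ge0:\acc_{\ell_j}(\cF_j^t,S)\ge\tfrac13\big\}.
\]
The minimum exists because $f_j$ takes finitely many values. Call $S$ \emph{dangerous} if $\loss_j(S)>0$ for some heavy $j$, and let $\cD$ be the family of dangerous sets. By Lemma~\ref{lem:prob}(b), the empty set is not dangerous. With $f^\pm=\max\{\pm f,0\}$, put
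\[
\Pos_1=\sum_k\sum_{R\in\cD}y_k(R)f_k^+(R),\qquad \Pos_2=\sum_k\sum_{R\notin\cD}y_k(R)f_k^+(R),\qquad \Neg=\sum_{j\text{ heavy}}\sum_Ry_j(R)f_j^-(R).
\]
The right side of \eqref{eq:dual} is at most $\Pos_1+\Pos_2-\Neg$.

\medskip\noindent\textbf{Two estimates.}
Admissibility gives $\sum_k\rho_{\ell_k}^5\le\sum_\ell2\ell^2\rho_\ell^5\le3K^{-5}$. Every dangerous set lies in some $\Bl_{\ell_j}(\cF_j^0)$. Thus, by Lemma~\ref{lem:block},
\begin{equation}\label{eq:danger}
\sum_ky_k(\cD)\le4\,(3K^{-5})^2\le\tfrac1{10}.
\end{equation}
Next, let $j$ be heavy, with the family $\cB_j$ from Definition~\ref{def:request}, and let $k\ne j$. Recall that $h_k\le4$, that $h_k$ vanishes on $\cP_{k,\ell_k}$, and that $h_j\ge1/8$ on $\cT_{j,\ell_j}\setminus\cB_j$. For each $t\ge0$, Lemma~\ref{lem:protect} gives
\[
y_k(\loss_j>t)\le128\rho_{\ell_k}^5\,\nu_{\rho_{\ell_j}}\big(\cT_{j,\ell_j}\setminus(\cF_j^t\cup\cB_j)\big)\le1024\rho_{\ell_k}^5\;y_j(f_j<-t).
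\]
Integrating over $t$ and summing over $k$ and $j$, we obtain
\begin{equation}\label{eq:loss}
\sum_{j\text{ heavy}}\ \sum_{k\ne j}\ \sum_Ry_k(R)\loss_j(R)\le\Neg.
\end{equation}

To construct allocations, set $N_\ell=\lceil4\lambda_\ell+2^{10}\sqrt\ell\,\rceil$. By $(I_2)$,
\[
\sum_\ell N_\ell(\sigma_\ell+\rho_\ell)\le\frac{129}{K}\,(1000+1025\cdot3.5)<1 .
\]
Hence there is a random split that has, for every level $\ell$, $N_\ell$ \emph{base parts} of density $\sigma_\ell$ and $N_\ell$ \emph{bonus parts} of density $\rho_\ell$. Giving a part $R$ to agent $k$ means giving her $R\cap H_k$. By $(I_1)$, if every agent gets either a separate part or her fallback, then the bundles are disjoint.

\begin{claim}\label{claim:base}
Let $S\subseteq[m]$. Consider a random split of $[m]\setminus S$ that has, for every $\ell$, $N_\ell$ base parts of density at least $\sigma_\ell$. With probability at least $0.99$, the heavy agents $j$ can be given distinct base parts $R_j$ with $f_j(R_j)\ge-\loss_j(S)$.
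\end{claim}
\begin{proof}
Taking expectations in $(I_2)$ shows that at most $\lambda_\ell\le N_\ell/4$ heavy agents have level $\ell$. Each base part of level $\ell$ suits such an agent with probability at least $1/3$. By Lemma~\ref{lem:prob}(a), more than $N_\ell/4$ of them suit her, except with probability $\exp(-N_\ell/72)$. If this holds for all heavy agents, then the parts can be assigned greedily. Since $N_\ell\ge2^{10}\sqrt\ell$, the probability of failure is at most
\[
\sum_\ell\frac{N_\ell}4\exp(-N_\ell/72)\le\sum_\ell256\sqrt\ell\,\exp(-14\sqrt\ell)<0.01.\qedhere
\]
\end{proof}

Applying the claim with $S=\emptyset$, and giving the light agents their fallbacks, shows that $\OPT\ge0$.

\medskip\noindent\textbf{Dangerous sets.}
Fix an agent $k$ and a set $R$. Give $R\cap H_k$ to agent $k$, serve the other heavy agents using Claim~\ref{claim:base} with $S=R$, and give the other light agents their fallbacks. This shows that
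\[
\OPT\ge f_k(R)-\sum_{j\text{ heavy},\,j\ne k}\loss_j(R).
\]
Multiply by $y_k(R)$ and sum over all $k$ and all $R\in\cD$ with $f_k(R)>0$. By \eqref{eq:danger}, \eqref{eq:loss}, and $\OPT\ge0$,
\begin{equation}\label{eq:first}
\tfrac1{10}\OPT\ge\Pos_1-\Neg.
\end{equation}

\noindent\textbf{The remaining sets.}
Now split all of $[m]$ into base and bonus parts. Let $\Gamma$ be the event that the heavy agents $j$ can be given distinct base parts with $f_j\ge0$. Conditioned on one bonus part being equal to $S$, the other parts form a random split of $[m]\setminus S$ with slightly larger densities. So, by Claim~\ref{claim:base}, every bonus part $R$ satisfies
\begin{equation}\label{eq:cond}
\Pr[\Gamma\mid R=S]\ge0.99\qquad\text{for all }S\notin\cD.
\end{equation}
For an agent $k$ and $t\ge0$, let $u_{k,t}(R)=h_k(R)\,\one[R\notin\cD,\ f_k(R)>t]$. Let $X_{k,t}$ be the sum of $2u_{k,t}(R)/N_{\ell_k}$ over the bonus parts $R$ of level $\ell_k$.

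Let each agent $k$ go through the bonus parts of her level in decreasing order of $f_k$, putting weight up to $2u_{k,0}(R)/N_{\ell_k}$ on part $R$, and stopping if her total weight reaches one. A part of level $\ell$ receives weight at most $2\lambda_\ell/N_\ell\le1$. This is therefore a fractional matching of agents to bonus parts. If the edge $(k,R)$ is worth $f_k(R)$, its value is $\sum_k\int_0^\infty\min\{1,X_{k,t}\}\,dt$, and some integral matching is worth at least as much. When $\Gamma$ occurs, the unmatched agents can be given base parts or fallbacks of nonnegative value. Since $\OPT\ge0$, every outcome of the split satisfies
\begin{equation}\label{eq:match}
\OPT\ge\one_\Gamma\sum_k\int_0^\infty\min\{1,X_{k,t}\}\,dt.
\end{equation}
Fix $k$ and $t$, and let $p=y_k(\{R\notin\cD:f_k(R)>t\})\le1/2$. We use $\min\{1,x\}\ge x-x^2/4$, together with \eqref{eq:cond} and Lemma~\ref{lem:prob}(c), to get
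\[
\E\big[\one_\Gamma\min\{1,X_{k,t}\}\big]\ \ge\ \E[\one_\Gamma X_{k,t}]-\tfrac14\E X_{k,t}^2\ \ge\ 1.98p-p^2-4\Big(\frac1{N_{\ell_k}}+2\rho_{\ell_k}\Big)p\ \ge\ 1.4p .
\]
Taking expectations in \eqref{eq:match} gives $\OPT\ge1.4\,\Pos_2$, and so $\frac9{10}\OPT\ge\Pos_2$. Adding \eqref{eq:first} yields $\OPT\ge\Pos_1+\Pos_2-\Neg$, which proves \eqref{eq:dual}.
\end{proof}

\section{A Truthful Mechanism for Approximate \MMS}\label{sec:mech}
This section proves Theorem~\ref{thm:main}. To meet condition $(I_2)$, we first prevent many agents from using the same sample. We then make sure that a large demand for samples leads to many released picks.

\paragraph{Phases.}
For a level $d$, \emph{block} $d$ consists of the agents $k$ with $d\le k<2d$. For each agent $k$, define the increasing family
\[
\cE_k\coloneqq\{R:R\cap W_k\succ_k\{g_k\}\}.
\]
Go through block $d$ in picking order and divide it into consecutive \emph{phases}. The current phase is closed as soon as the union of the families $\cE_k$ of its members has $\nu_{\sigma_d}$-measure greater than $1/20$. The next agent, if there is one, then starts a new phase. Let $P_d\le d$ be the number of phases.

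For an agent $k$ in block $d$, let $\pi_k\in\{1,\ldots,P_d\}$ be the index of her phase. Let $\cC_k$ be the union of the families $\cE_j$ of the agents who precede her in that phase, so that $\nu_{\sigma_d}(\cC_k)\le1/20$. Her \emph{regular menu} is $\Menu(k,d,\cP_{k,d}\cup\cC_k)$. Also put
\[
\ell_k^*\coloneqq2^{\lfloor\log_2\pi_k\rfloor-17},\qquad
w_k\coloneqq\begin{cases}(\ell_k^*/d)^2&\text{if }\ell_k^*\ge\sqrt d,\\0&\text{otherwise.}\end{cases}
\]
If $w_k>0$, then $\ell_k^*\le d$ is a level, and her \emph{dense menu} is $\Menu(k,\ell_k^*,\cP_{k,\ell_k^*})$. Note that $\cC_k$, $\ell_k^*$, and $w_k$ depend only on the agents who pick before $k$.

\paragraph{Releases.}
Let $s$ be a level and $k\ge s$. Put $a_k(s)=w_k$ if $w_k>0$ and, \emph{for all possible reports of agents $1,\ldots,s-1$}, agent $k$'s greedy lottery from her dense menu uses only sample options. Otherwise put $a_k(s)=0$. Call $s$ \emph{saturated} iff $\sum_{k\ge s}a_k(s)\ge5s$. By definition, the numbers $a_k(s)\in[0,1]$ depend only on the reports of agents $s,\ldots,n$.

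\begin{algorithm}[H]
\caption{Pick or Sample}\label{mech}
\textbf{Input:} Reported monotone valuations $v_1,\ldots,v_n$.\\
\textbf{Output:} A random (partial) allocation.
\begin{algorithmic}[1]
\STATE Let $s$ be the largest saturated level, or $s=1$ if there is none. Call the agents $k\ge s$ \emph{early} and the agents $j<s$ \emph{late}.
\STATE The lottery of an early agent $k$ is her greedy lottery from her dense menu with probability $w_k$, and from her regular menu with probability $1-w_k$.
\STATE The lottery of a late agent $j$ is her greedy lottery from $\Menu(j,s,\cP_{j,s})$, enlarged by a single option $\{g_k\}$ of capacity $a_k(s)/(4s)$ for each early agent $k$.
\STATE \textbf{return} an allocation drawn from a distribution that gives each agent exactly her lottery.
\end{algorithmic}
\end{algorithm}

Lemma~\ref{lem:feasible} below shows that the distribution in the last step exists. In all three kinds of menus, the agent and the level form an admissible pair. Also, the forbidden family $\cB$ of a menu of level $\ell$ is increasing and satisfies
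\begin{equation}\label{eq:forbidden}
\nu_{\rho_\ell}(\cB)\le\nu_{\sigma_\ell}(\cB)\le0.06.
\end{equation}
From now on, $s$ denotes the level chosen by the mechanism.

\begin{lemma}\label{lem:truthful}
An agent's menus, and the weights with which they are used, do not depend on her report.
\end{lemma}
\begin{proof}
Agent $k$ is late iff some level greater than $k$ is saturated, and in that case $s$ is the largest such level. Hence her report affects neither whether she is late nor, if she is, the level $s$ and her additional single options. The objects $W_k$, $G_k$, $\cP_{k,\ell}$, $\cC_k$, $\ell_k^*$, and $w_k$ do not depend on her report either.
\end{proof}

\begin{lemma}\label{lem:fair}
If $v_j$ is submodular, then every set in the support of agent $j$'s lottery has value at least $\alpha\mu_j$, where $\alpha=1/(64K)=2^{-26}$.
\end{lemma}
\begin{proof}
We may assume that $\mu_j>0$. Fix a menu used for agent $j$, of level $\ell$. It suffices to show that its options of value at least $\alpha\mu_j$ have total capacity at least one. Call a good \emph{big} if its value is at least $\alpha\mu_j$. If $g_j$ is big, we are done. Otherwise all the big goods are among $g_{j+1},\ldots,g_n$. Write their number as $n-r$, so that $r\ge j$.

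\smallskip\noindent\emph{Case {\rm I}: $j$ is late and $r\le s$.} Only $r-j<s$ of the goods $g_{j+1},\ldots,g_n$ are not big. Since there is a late agent, $s$ is saturated. So the additional single options that are big have total capacity at least $(5s-s)/(4s)=1$.

\smallskip\noindent\emph{Case {\rm II}: $j$ is early, or $r>s$.} In either situation $\ell\le r$. A partition that attains $\mu_j$ has $r$ bundles with no big good. By Lemma~\ref{lem:pick}(a), fewer than $n+j$ goods lie outside $G_j$, and these include all the big goods. Hence the $r$ bundles together have fewer than $r+j\le2r$ goods outside $G_j$. At least $r/2$ of the bundles thus have at most three such goods. By submodularity, their intersections with $G_j$ have value at least $(1-3\alpha)\mu_j\ge\mu_j/2$.

Let $X=v_j(R\cap G_j)$ with $R\sim\nu_{\rho_\ell}$. Since $\rho_\ell\ge1/(Kr)$, Lemma~\ref{lem:submod} gives
\[
\E X\ge\frac{\mu_j}{2(2K+1)}\ge\frac{\mu_j}{5K}\ge2\alpha\mu_j,\qquad\Var X\le\alpha\mu_j\,\E X .
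\]
By Chebyshev's inequality, $\Pr[X<\alpha\mu_j]\le4\alpha\mu_j/\E X\le5/16$. By \eqref{eq:forbidden}, the sample options of value at least $\alpha\mu_j$ have total capacity at least $2(11/16-0.06)>1$.
\end{proof}

The next lemma removes the factor $\log n$. It shows that a block with many phases would saturate the level $2s$.

\begin{lemma}\label{lem:phases}
For every level $d\ge s$ we have $P_d\le2^{15}(sd^2)^{1/3}$. Consequently, $\sum_{d\ge s}P_d/d<50$.
\end{lemma}
\begin{proof}
Write $P=P_d$, and suppose that $P>2^{15}(sd^2)^{1/3}$. As $P\le d$, we have $d>2^{45}s$. Therefore $2s\le d$ is a level, $P\ge s$, and $P\ge2^{19}\sqrt d$.

For $k$ in block $d$, let $p_k=\nu_{\sigma_d}(\{R:R\cap G_k\succ_k\{g_k\}\})$. By Lemma~\ref{lem:pick}(b), one set $Z$ of at most $4d$ goods contains $W_k\setminus G_k$ for all agents in the block. A set $R\sim\nu_{\sigma_d}$ meets $Z$ with probability at most $4d\sigma_d=2^{-11}$, and otherwise $R\cap G_k=R\cap W_k$ for all these agents. So, in every closed phase, the numbers $p_k$ add up to at least $\frac1{20}-2^{-11}\ge\frac1{25}$.

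At least $P/3$ phases have index between $P/2$ and $P-1$, and they are all closed. At most $P/6$ phases have more than $6d/P$ members. Hence there are at least $P/6$ agents $k$ with
\[
\pi_k\ge P/2\qquad\text{and}\qquad p_k\ge\frac{P}{150d}.
\]
Fix such an agent. We have $\sqrt d\le2^{-19}P\le\ell_k^*\le2^{-17}P$, so $w_k\ge2^{-38}P^2/d^2$.

We claim that $a_k(2s)=w_k$. Let agents $1,\ldots,2s-1$ change their reports arbitrarily. By Lemma~\ref{lem:pick}(c), $p_k$ decreases by at most $4s\sigma_d=2^{-11}s/d$, so it remains at least $P/(300d)$. The ratio $\rho_{\ell_k^*}/\sigma_d=d/(128\ell_k^*)$ is an integer that is at least $2^{10}d/P$. By Lemma~\ref{lem:prob}(b), a set $R$ of density $\rho_{\ell_k^*}$ satisfies $R\cap G_k\succ_k\{g_k\}$ with probability at least $1-\exp(-1024/300)>0.9$. By \eqref{eq:forbidden}, the options of the dense menu that beat $\{g_k\}$ then have total capacity greater than one. So the greedy lottery uses no single option, as claimed.

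Summing over these agents gives
\[
\sum_{k\ge2s}a_k(2s)\ge\frac{P^3}{6\cdot2^{38}d^2}>\frac{2^7}{6}\,s>10s .
\]
Thus $2s$ is saturated, contrary to the choice of $s$. This proves the first assertion. Writing $d=2^ts$, we get $\sum_{d\ge s}P_d/d\le\sum_{t\ge0}\min\{1,2^{15-t/3}\}<50$.
\end{proof}

\begin{lemma}\label{lem:feasible}
For every profile of monotone valuations, there is a distribution over allocations that gives each agent exactly the lottery specified in Mechanism~\ref{mech}.
\end{lemma}
\begin{proof}
We write each lottery as a mixture of requests. We then draw one request for each agent, with the right probabilities, so that Theorem~\ref{thm:impl} applies to every outcome of the draw.

\medskip\noindent\textbf{Decomposition into requests.}
Consider agent $k$'s greedy lottery from a menu of level $\ell$ with forbidden family $\cB$. It uses the sample option of $R$ with probability $h(R)\nu_{\rho_\ell}(R)$, where $0\le h\le2$ and $h=0$ on $\cB\supseteq\cP_{k,\ell}$. Let $q$ be the total probability of the sample options, and let $b_z$ be the probability of the single option $\{z\}$. We ignore requests of weight zero.

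If $q\le1/2$, the lottery is the mixture of the light requests $(\ell,G_k,h,z)$ with weights $b_z/(1-q)\le2b_z$.

If $q>1/2$, then $h\ge1/4$ on $\cT_{k,\ell}\setminus\cB$. To see this, take $R$ in this family with $h(R)<2$. No option worse than $R\cap G_k$ is used, and the better sample options have total capacity less than $1/4$. So the sample options equal to $R\cap G_k$ receive probability more than $1/4$. As they are filled proportionally, this probability is at most $h(R)$. The lottery is therefore the mixture of the heavy request $(\ell,G_k,h/q)$, with weight $q$, and the light requests $(\ell,G_k,0,z)$, with weights $b_z$.

We decompose further for the dense menu of an early agent with $a_k(s)>0$. Here $q=1$. Let $\delta=\sum_{R\ni g_k}h(R)\nu_{\rho_\ell}(R)\le2\rho_\ell$, and put
\[
h'(R)=\frac{h(R)\,\one[g_k\notin R]}{1-\delta},\qquad h''=2h-h'.
\]
Both functions take values in $[0,4]$. Also, $h''\ge h/2$, and $h'(R)\ge h(R)$ when $g_k\notin R$. So $(\ell,G_k-g_k,h')$ and $(\ell,G_k,h'')$ are heavy requests, as witnessed by the family $\cB\cup\{R:g_k\in R\}$. The greedy lottery is their equal mixture. We call the first one \emph{releasing}. Its weight in agent $k$'s overall lottery is $w_k/2=a_k(s)/2$.

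An early agent's only possible fallback is her own pick. A late agent $j$ may also have the fallback $g_k$, for an early agent $k$ with $a_k(s)>0$. Let $x_{jk}$ be the weight of that request, or zero if there is none. Then $x_{jk}\le a_k(s)/(2s)$, and hence
\begin{equation}\label{eq:release}
\sum_{j<s}x_{jk}\le a_k(s)/2 .
\end{equation}

\noindent\textbf{Drawing the requests.}
Let $D_\ell$ be the sum of $w_k$ over the early agents with $\ell_k^*=\ell$. Consider the network whose nodes are a source, a sink, the levels $\ell$, the early agents $k$ with $w_k>0$, and the late agents $j$. Its arcs, and a feasible flow, are as follows.
\[
\begin{array}{l|ccccc}
\text{arc}&\text{source}\to\ell&\ell_k^*\to k&k\to j&k\to\text{sink}&j\to\text{sink}\\\hline
\text{capacity}&\lceil D_\ell\rceil&1&1&1&1\\
\text{flow}&D_\ell&w_k&x_{jk}&w_k-\sum_jx_{jk}&\sum_kx_{jk}
\end{array}
\]
The capacities are integers, so this flow is the expectation of a random integral feasible flow \cite{Sch03}. Draw such a flow. If it uses the arc $k\to j$, then give agent $k$ her releasing request, and give agent $j$ her request with fallback $g_k$. Subtract the probabilities of these events from the weights of these requests. By \eqref{eq:release}, the remaining weights are nonnegative. Every other agent draws a request in proportion to the remaining weights: an early agent draws from her dense requests if the flow passes through her, and from her regular requests otherwise, while a late agent draws from all her requests. In this way every request is selected with probability equal to its original weight.

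\medskip\noindent\textbf{Checking the conditions.}
Every fallback is a pick $g_k$, and by Lemma~\ref{lem:pick}(a) it lies in no $G_i$ with $i\ne k$. At most one agent other than $k$ has the fallback $g_k$. If one does, then agent $k$ has her releasing request, which has no fallback and whose set excludes $g_k$. So $(I_1)$ holds.

For $(I_2)$, suppose that a regular request of agent $k$ has $h(R)>0$. Then $R\cap G_k\succ_k\{g_k\}$ and $R$ is not forbidden, so $R\in\cE_k\setminus\cC_k$. For a given $R$, this holds for at most one agent in each phase. Further, at most $\lceil D_\ell\rceil$ dense requests of level $\ell$ are selected, and there are fewer than $s$ late agents. We can thus take
\[
\lambda_\ell=4\big(P_\ell\,\one[\ell\ge s]+\lceil D_\ell\rceil+s\,\one[\ell=s]\big).
\]
Each of the at most $d$ agents of block $d$ has $w_k/\ell_k^*\le2^{-17}P_d/d^2$. By Lemma~\ref{lem:phases}, $\sum_\ell D_\ell/\ell<1$, and so $\sum_\ell\lceil D_\ell\rceil/\ell<3$. Using the lemma again, $\sum_\ell\lambda_\ell/\ell\le4(50+3+1)<250$.

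Theorem~\ref{thm:impl} therefore implements every outcome of the draw. Averaging these implementations gives the required distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Mechanism~\ref{mech} is well defined by Lemma~\ref{lem:feasible}, and it depends only on the orders $\succ_k$. It is SD-truthful by Lemmas~\ref{lem:menu} and~\ref{lem:truthful}. In any allocation that has positive probability, each agent's bundle lies in the support of her lottery. Lemma~\ref{lem:fair} thus gives the $\MMS$ guarantee.
\end{proof}

The mechanism also gives a guarantee to agents whose valuations are not submodular. In the terminology of \cite{JMR26}, they receive a thinned quantile share.

\begin{proposition}\label{prop:quantile}
Let $v_k$ be any monotone valuation, and let $x$ satisfy $\Pr[v_k(R)\ge x]\ge2/3$ for $R\sim\nu_{1/(Kn)}$. Then Mechanism~\ref{mech} always gives agent $k$ a bundle of value at least $x$.
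\end{proposition}
\begin{proof}
Fewer than $2n$ goods lie outside $G_k$, so $\Pr[v_k(R\cap G_k)\ge x]\ge2/3-2/K$. The same bound holds at every density $\rho_\ell\ge1/(Kn)$. By \eqref{eq:forbidden}, in each of her menus the options of value at least $x$ have total capacity at least $2(2/3-2/K-0.06)>1$.
\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
For (a), we use three facts from \cite{DR98}. When balls are thrown independently into bins, the indicators of the events ``ball $g$ lands in bin $i$'' are negatively associated. Nondecreasing functions of disjoint sets of negatively associated variables are negatively associated. Finally, sums of such variables obey the Chernoff--Hoeffding bounds. Hence Hoeffding's bound applies to the variables $\one[R_i\in\cF]$.

For (b), the intersection of $L$ independent sets of density $1/2$ has density $2^{-L}$, and it lies in $\cF$ only if all of them do. The union of $L$ independent sets of density $p$ has density at most $Lp$, and it lies in $\cF$ if one of them does.

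For (c), we may assume that $p>0$. Expand $u$ in the orthonormal basis
\[
\chi_T(R)=\prod_{g\in T}\frac{\one[g\in R]-p}{\sqrt{p(1-p)}},
\]
where $T$ ranges over the subsets of the set being split. For $i\ne j$, the expectation of $\chi_T(R_i)\chi_{T'}(R_j)$ is $(-p/(1-p))^{|T|}$ if $T=T'$, and zero otherwise. So the covariance of $u(R_i)$ and $u(R_j)$ is at most $2p\Var u(R_1)$. It remains to note that $\Var u(R_1)\le\E\, u(R_1)^2\le4\,\E\, u(R_1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:submod}]
Let $f(R)=v(R\cap G)$ and $\Delta_g=f(R+g)-f(R-g)\in[0,\beta]$. The variable $\Delta_g$ is independent of the event $g\in R$. Submodularity gives $\sum_{g\in R}\Delta_g\le f(R)$, and so $p\sum_g\E\Delta_g\le\E X$.

Each of the $q$ disjoint sets $S$ satisfies $\gamma\le f(R\cup S)\le f(R)+\sum_{g\in S}\Delta_g$. Summing over these sets and taking expectations, we get $q\gamma\le(q+1/p)\,\E X$, which is the first bound. For the second, the Efron--Stein inequality \cite{BLM13} gives $\Var X\le\sum_gp(1-p)\,\E\Delta_g^2\le\beta\,\E X$.
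\end{proof}

\end{document}
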